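# The Khovanov homology of positive links through homological degree three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kegel, Manikandan, Mousseau and Silvero computed $Kh^1$ and the torsion of $Kh^2$ for positive links, and Cheng computed $Kh^2$ for fibered positive links. We compute $Kh^2$, $Kh^3$ and the torsion of $Kh^4$ for every non-split positive link, over $\mathbb Z$, in both the reduced and unreduced theories. We also extend the known results on $(s,q)$-cables of positive knots from $q\ge s$ to the sharp range $q\ge2$, and to iterated cables.

## 1. Introduction

### Previous results

Let $L$ be a non-split positive link. Let $\chi$ be its maximal Euler characteristic and $p$ the first Betti number of its reduced Seifert graph. Write $\mathbb Z_2=\mathbb Z/2$.

The main theorem of Kegel, Manikandan, Mousseau and Silvero [KMMS, Theorem 1.1] states that $Kh^1(L)=\mathbb Z^p$, in quantum grading $2-\chi$, and that the torsion of $Kh^2(L)$ is $\mathbb Z_2^p$, in quantum grading $4-\chi$. They prove the same for $(s,q)$-cables of positive knots with $q\ge s$, and ask whether $q\ge3$ suffices. The best further results known to us are the following.

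- Manikandan [Ma] proved the reduced and odd analogues, in the same degrees and for the same cables.
- Cheng [Ch] computed reduced and unreduced $Kh^2$ for *fibered* positive links. He deduced the subgroup of elements of order at most two in $Kh^{3,6-\chi}$ for fibered positive knots.
- Del Valle Vílchez, González-Meneses and Silvero [DGS] computed $Kh^i$ for $i\le3$, and the lowest three quantum gradings, for closed positive *3-braids*.
- Sazdanović and Scofield [SS] computed extremal groups from chromatic graph homology, in a range limited by the girth of the unreduced state graph.

### New results

Draw a positive diagram $D$ of $L$ as its Seifert circles, with one *chord* for each crossing. Then $\chi$ is the number of circles minus the number of chords. A *bundle* is the set of all chords joining two adjacent circles. The *reduced Seifert graph* $G$ has the circles as vertices and the bundles as edges. It is connected, simple, planar and bipartite.

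Two distinct bundles, or subsets of them, are *interlaced* if they contain chords $e,f$ and $g,g'$ respectively whose ends occur in the cyclic order $e,g,f,g'$ on a common circle. The *interlacement graph* $I$ has a vertex for each bundle with at least two chords, and an edge for each interlaced pair. It was introduced to compute the third coefficient of the Jones polynomial [St, DL], and is also used in [Ch].

A component of $I$ is *Hopf* if it consists of one bundle with exactly two chords. Form a graph $\widehat G$ by taking disjoint copies of the edges of $G$ and gluing each interlaced pair at their common vertex. Put

- $p=b_1(G)$, $c=b_0(I)$, $b=b_1(I)$ and $\rho=b_1(\widehat G)$;
- $Q=$ the number of 4-cycles in $G$;
- $h=$ the number of Hopf components of $I$;
- $\lambda=$ the number of unordered partitions of $L$ into two sublinks with linking number $1$.

Finally, set
$$m=\binom p2+c-\lambda,\qquad n=\binom{p+1}3+p(c+1)-Q-h+\lambda .$$

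**Theorem A.** *Let $L$ be a non-split positive link.*

*(1) The groups $Kh^{i,j}(L)$ for $0\le i\le3$, and the torsion of $Kh^{4,j}(L)$, are as follows. They vanish for all other $j$.*

| $j$ | $i=0$ | $i=1$ | $i=2$ | $i=3$ | torsion for $i=4$ |
|---|---|---|---|---|---|
| $8-\chi$ | 0 | 0 | 0 | $\mathbb Z^m$ | $\mathbb Z_2^n$ |
| $6-\chi$ | 0 | 0 | $\mathbb Z^{p+\lambda}$ | $\mathbb Z^n\oplus\mathbb Z_2^m$ | $\mathbb Z_2^b$ |
| $4-\chi$ | 0 | 0 | $\mathbb Z^{m+\lambda}\oplus\mathbb Z_2^p$ | $\mathbb Z^b$ | 0 |
| $2-\chi$ | $\mathbb Z$ | $\mathbb Z^p$ | 0 | 0 | 0 |
| $-\chi$ | $\mathbb Z$ | 0 | 0 | 0 | 0 |

*Moreover, $Kh^{i,j}(L)=0$ whenever $i\ge4$ and $j\le4-\chi$.*

*(2) For any base point, the reduced groups with $i\le3$ vanish except for*
$$\widetilde{Kh}{}^{0,1-\chi}=\mathbb Z,\qquad \widetilde{Kh}{}^{1,3-\chi}=\mathbb Z^p,\qquad \widetilde{Kh}{}^{2,5-\chi}=\mathbb Z^{\binom{p+1}2+c},$$
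$$\widetilde{Kh}{}^{3,5-\chi}=\mathbb Z^b,\qquad \widetilde{Kh}{}^{3,7-\chi}=\mathbb Z^{m+n-\rho}.$$
*The torsion of $\widetilde{Kh}{}^4$ is $\mathbb Z_2^\rho$, in quantum grading $7-\chi$.*

In particular, $c$, $b$, $\rho$ and $Q+h$ are link invariants, and all torsion in degrees at most four has order two.

**Corollary.** *If $L$ is fibered and positive with $k$ prime factors, the table holds with $p=n=0$ and $m=k-\lambda$. If $L$ is a non-split closed positive braid on any number of strands, then also $b=0$, and so $Kh^4(L)$ is torsion-free.*

These data cannot determine the rest of $Kh^4$. The closures of $(\sigma_1\sigma_2)^4$ and $\sigma_1^3\sigma_2\sigma_1\sigma_2^3$ have the same $G$, $I$ and bundle sizes. They are $T(3,4)$ and $T(2,7)$, whose groups $Kh^4$ have ranks $2$ and $1$.

**Theorem B.** *Let $K_0$ be a positive knot, and let $K_t=(K_{t-1})_{s_t,q_t}$ for $1\le t\le r$ be iterated cable knots with $s_t\ge2$ and $q_t\ge1$. Put*
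$$N=\min_t\; q_t\,s_{t+1}\cdots s_r .$$
*Then $Kh^i(K_r)=0$ for $i<0$. The table of Theorem A holds for $K_r$ in degrees $i<N$, and for torsion in degree $N$, with*
$$\chi=\chi(K_r),\qquad p=b=p(K_0),\qquad c=1,\qquad h=\lambda=0,$$
*and with $Q$ computed from a positive diagram of $K_0$.*

Thus the cable theorem [KMMS, Theorem 1.4] holds for all $q\ge2$, which answers the question above. The range is sharp, since the $(2,1)$-cable of the positive trefoil has $Kh^1\ne0$ [KMMS, Section 5]. Theorem B also proves [KMMS, Conjecture 1.7] for every L-space knot that is an iterated cable of a positive knot. This includes all iterated torus L-space knots.

To prove Theorem A, we express the lowest four quantum gradings as derived colimits over subdiagrams with at most three bundles, and we compute those subdiagrams by skein induction. Bar-Natan's differential then gives the remaining groups.

## 2. The complex

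We use the dual of Khovanov's complex [Kh]. Encode an arbitrary diagram $D$ on $S^2$ by its all-0 resolution, with $v$ circles, and one chord for each crossing. A *state* $S$ is a set of chords, namely the crossings that are 1-smoothed. Let $\|S\|$ be its number of circles, and let $R(S)=\mathbb Z[y_\gamma]/(y_\gamma^2)$, with one variable for each circle $\gamma$. Writing $[e_1\cdots e_i]=e_1\wedge\dots\wedge e_i$, set
$$\mathcal C(D)=\bigoplus_S R(S)[S],\qquad \partial(\phi[e_1\cdots e_i])=\sum_k(-1)^{k-1}\partial_{e_k}(\phi)[e_1\cdots\widehat{e_k}\cdots e_i].$$
If removing $e$ from $S$ merges two circles, $\partial_e$ identifies their variables. If it splits $\gamma$ into $\gamma'$ and $\gamma''$, then $\partial_e$ substitutes $y_{\gamma'}$ for $y_\gamma$ and multiplies by $y_{\gamma'}+y_{\gamma''}$.

A monomial $\phi[S]$ has *degree* $i=|S|$ and *weight*
$$w=\deg\phi+\tfrac12(|S|+v-\|S\|).$$
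The second summand counts the merges that occur when $S$ is built up one chord at a time. The differential preserves weight.

A point $z$ of the diagram defines a chain map $y_z$, multiplication by the variable of the circle through $z$. For a base point $*$, put $\widetilde{\mathcal C}=\mathcal C/y_*\mathcal C$. Write $H_{i,w}$ and $\widetilde H_{i,w}$ for the homology groups, and put
$$T_w=\widetilde H_{w,w}.$$

The monomial $\prod_{\gamma\in J}y_\gamma$ is dual to the labelling with $v_+$ on $J$ and $v_-$ elsewhere. So for a positive diagram,
$$Kh^{i,2w-\chi}\cong (H_{i,w}/\mathrm{Tors})\oplus\mathrm{Tors}\,H_{i-1,w}. \tag{1}$$
The same formula relates $\widetilde{Kh}{}^{i,2w+1-\chi}$ to $\widetilde H$.

Since $y_*\mathcal C\cong\widetilde{\mathcal C}$, there is an exact sequence
$$\cdots\to\widetilde H_{i,w-1}\xrightarrow{y_*}H_{i,w}\to\widetilde H_{i,w}\to\widetilde H_{i-1,w-1}\to\cdots. \tag{2}$$

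Let $D\setminus e$ and $D/e$ be the 0- and 1-smoothings at $e$. Then $\mathcal C(D\setminus e)$ is a subcomplex of $\mathcal C(D)$. The quotient is $\mathcal C(D/e)$, shifted in $(i,w)$ by $(1,0)$ if $e$ is a *loop* (has both ends on one circle), and by $(1,1)$ otherwise. We call the resulting long exact sequence the *skein sequence*.

The next two lemmas are standard; compare [CKS, Lee].

**Lemma 1.** *Let $D$ be connected.*

*(a) If $D\setminus e$ is disconnected, then $\widetilde H_{i,w}(D)\cong\widetilde H_{i,w}(D/e)$.*

*(b) If $D/e$ is disconnected, then $\widetilde H_{i,w}(D)\cong\widetilde H_{i-1,w-1}(D\setminus e)$.*

In case (b) the chord $e$ is a loop, and we call it *trivial*.

*Proof.* The disconnected smoothing has complex $U=\mathcal C(D_1)\otimes\mathcal C(D_2)$. Let $y_1,y_2$ be the operators at its two arcs near $e$. The other smoothing has complex $U/(y_1-y_2)$. This is isomorphic to $U/(y_1+y_2)$, via $(-1)^w$ on the second factor.

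In (a), $\mathcal C(D)$ is the cone of the injection $y_1+y_2\colon U/(y_1-y_2)\to U$, whose cokernel is $U/(y_1+y_2)$. In (b), it is the cone of the surjection $U\to U/(y_1-y_2)$, whose kernel is $(y_1-y_2)U\cong U/(y_1+y_2)$, raised in weight by one. All these modules are free over $\mathbb Z[y_*]/(y_*^2)$, so the identifications descend modulo $y_*$. ∎

**Lemma 2.** *If $D$ is connected, then $\widetilde H_{i,w}(D)=0$ for $i<w$. If moreover the circles bound disjoint discs whose interiors miss the chords, then $\widetilde H(D)$ is free and concentrated in $i=w$.*

*Proof.* Induct on the number of chords. Without chords, $\widetilde H=\mathbb Z$ in bidegree $(0,0)$. Otherwise use Lemma 1 if it applies to some chord, and the skein sequence if it does not. Under the additional hypothesis every loop is trivial, and the hypothesis is preserved by 0-smoothing any chord and by 1-smoothing a non-loop. ∎

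## 3. Splitting off the Seifert graph

In Sections 3–7, $D$ is connected and positive. The *support* of a state is the set of bundles it meets.

By adding the chords of a spanning forest first, we see that the weight of $[S]$ is at least the number of edges in a spanning forest of its support. As $G$ is simple and bipartite, a generator of weight $w\le3$ is supported on a forest with at most $w$ edges or, if $w=3$, on a 4-cycle.

If the support is one bundle, $[S]$ has weight exactly $1$. If it is a 4-cycle, $[S]$ has weight exactly $3$. Indeed, in these cases the $k=2$ or $4$ circles involved bound disjoint discs whose interiors miss $S$. Adding bands along $S$ gives a connected planar surface with $|S|+2-k$ boundary circles.

Choose one chord in each bundle, and let $D^\circ$ be the diagram with only these chords. Put $\mathcal N=\mathcal C(D)/\mathcal C(D^\circ)$, and define $\widetilde{\mathcal N}$ likewise.

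**Proposition 3.** *In weights at most three, $\mathcal C(D)\cong\mathcal C(D^\circ)\oplus\mathcal N$, and likewise for the reduced complexes. In weights $0,1,2,3$, the homology $\widetilde H(D^\circ)$ is free, concentrated in $i=w$, and of ranks*
$$1,\qquad p,\qquad t_2=\binom{p+1}2,\qquad t_3=\binom{p+2}3-Q.$$
*Both $\mathcal N$ and $\widetilde{\mathcal N}$ are acyclic in weights $0$ and $1$.*

*Proof.* If $S$ has at most one chord per bundle and its support is a forest, its circles correspond to the components of that spanning forest. A weight-three generator supported on a 4-cycle has monomial $1$. We can therefore define a retraction onto $\mathcal C(D^\circ)$ by replacing each chord in $[S]$ by the chosen chord of its bundle. This kills states with two chords in one bundle.

The retraction commutes with $\partial$ on the states it does not kill. If a killed state has faces that are not killed, there are exactly two, obtained by removing either of two parallel chords. Their images cancel. So the retraction is a chain map, and it is compatible with $y_*$.

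The same description shows that $\mathcal C(D^\circ)$ in weights at most three depends only on $G$. We may therefore compute it from the diagram obtained by thickening the vertices of a planar embedding of $G$. Lemma 2 gives freeness and concentration.

The ranks now follow from the Euler characteristic. If $G$ has $a$ edges, its generating function modulo $x^4$ is
$$\sum_i\binom ai(-x)^i(1+x)^{v-1-i}+Qx^3=(1+x)^{-p}+Qx^3.$$

Finally, $\mathcal N$ and $\widetilde{\mathcal N}$ are zero in weight $0$. In weight $1$, each bundle contributes the chain complex of a simplex relative to a vertex. ∎

## 4. Weight two

### Canonical cycles

Two chords $e,f$ of a bundle cut the annulus between its two circles into two rectangles. The boundaries of these rectangles are circles of the state $\{e,f\}$. Let $\gamma(e,f)$ be the one containing the two oriented Seifert arcs from $e$ to $f$. Put
$$\langle ef\rangle=y_{\gamma(e,f)}[ef],\qquad x_{ef}=\langle ef\rangle+\langle fe\rangle=(y_{\gamma(e,f)}-y_{\gamma(f,e)})[ef].$$
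Then $x_{ef}=x_{fe}$ is a cycle of bidegree $(2,2)$.

**Lemma 4.** *The homology class of $x_{ef}$ depends only on the component $C$ of $I$ containing the bundle.*

We denote this class by $x_C$.

*Proof.* Let $e,f,g$ lie in one bundle, in this cyclic order. Then
$$\partial(y_{\gamma(e,f)}[efg])=\langle ef\rangle-\langle eg\rangle-\langle gf\rangle .$$
By cyclic symmetry, $\langle ge\rangle\sim\langle gf\rangle+\langle fe\rangle$ as well. Together these give $x_{ef}\sim x_{eg}$.

Now let $\{e,f\}$ and $\{g,g'\}$ be interlaced in the order $e,g,f,g'$ along their common oriented circle. Then
$$\partial([efg]-[efg'])=x_{ef}-(e-f)\wedge(g-g').$$
Applying this to the order $g,f,g',e$ gives $x_{gg'}\sim(g-g')\wedge(f-e)=(e-f)\wedge(g-g')$. Hence $x_{gg'}\sim x_{ef}$. ∎

### Trees

Suppose that $G$ is a tree, and let $e$ lie in a bundle $A$ with $|A|\ge2$. The loops of $D/e$ are the chords of $A\setminus e$. Deleting them gives a diagram $D''$, a connected sum of the two pieces of $D\setminus A$.

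After one piece is reversed, $D''$ is positive. Its reduced Seifert graph is a tree and its interlacement graph is $I-A$. In particular, $T_0(D'')=\mathbb Z$ and $T_1(D'')=0$.

**Lemma 5.** *In this setting, a loop $f$ of $D/e$ is trivial exactly when $\{e,f\}$ is interlaced with no bundle. Let $k$ be the number of trivial loops.*

*(a) $T_w(D/e)$ is a quotient of $T_{w-k}(D'')$. If $k=0$, the quotient map is induced by inclusion.*

*(b) If $k<|A|-1$, then $T_k(D/e)=0$.*

*Proof.* Since $G$ is a tree, $\gamma(e,f)$ and $\gamma(f,e)$ are connected in $D/e/f$ exactly when some other bundle is attached to both. This proves the criterion, which is unaffected by deleting other loops.

Delete the $k$ trivial loops using Lemma 1(b). For a nontrivial loop $f$ of a connected diagram $D'$, the map $T_w(D'\setminus f)\to T_w(D')$ is onto, because $\widetilde H_{w-1,w}(D'/f)=0$ by Lemma 2. This proves (a).

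A diagram with a loop $f$ has $T_0=0$, since $\partial[f]=[\varnothing]$. This proves (b). ∎

**Lemma 6.** *If $G$ is a tree, the classes $x_C$ generate $T_2(D)$. If the tree has at most two edges, they form a basis of $\widetilde H_{*,2}(D)$.*

*Proof.* Both claims are proved by induction on the number of chords. If $I$ is empty, Lemma 1(a) gives $\widetilde H(D)=\mathbb Z$ in bidegree $(0,0)$.

Otherwise choose $e\in A$ with $|A|\ge2$, and consider the exact sequence $T_2(D\setminus e)\to T_2(D)\to T_1(D/e)$. By Lemma 5, the last group vanishes unless $A=\{e,f\}$ and $f$ is trivial. In that case the proof of Lemma 1(b) shows that it is generated by $(y_1-y_2)[f]$, the image of $\pm x_{ef}$. This proves generation.

For the second claim, it remains to show that $\widetilde H_{*,2}(D)\cong\mathbb Z^c$, in degree two. Suppose first that some pair $\{e,f\}\subset A$ is interlaced with no bundle. Lemma 1(b) gives
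$$\widetilde H_{i-1,1}(D/e)\cong\widetilde H_{i-2,0}((D\setminus f)/e).$$
The complex on the right is the augmented chain complex of the simplex with vertex set $A\setminus\{e,f\}$.

- If $|A|\ge3$, it is acyclic. Deleting $e$ does not change $I$, since $f$ can replace $e$ in any interlacement.
- If $|A|=2$, it contributes $\mathbb Z$ at $i=2$. Deleting $e$ lowers $c$ by one.

In both cases the skein sequence completes the step.

If there is no such pair, the chords of the two bundles alternate, and $D$ is the closure of $(\sigma_1\sigma_2)^k$ with $k\ge2$. Replace this word by the equal braid $\sigma_1^2\sigma_2\sigma_1(\sigma_1\sigma_2)^{k-2}$. The new diagram has the same numbers of chords and circles, still has $c=1$, and contains such a pair. ∎

### From trees to all diagrams

For a set $F$ of bundles, let $D_F$ have all the circles of $D$ but only the bundles in $F$. Let $G_F$ and $I_F$ be its two graphs. Put $\mathcal N(F)=\mathcal C(D_F)/\mathcal C(D_F^\circ)\subset\mathcal N$. Everything said here about $\mathcal N$ also applies to $\widetilde{\mathcal N}$.

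By planarity, interlaced bundles lie on opposite sides of their common circle. A checkerboard colouring of the complement of the Seifert circles therefore shows that $I$ is bipartite. So for $|F|\le3$, both $G_F$ and $I_F$ are forests.

For such $F$, Lemma 1(a), sequence (2) and the Künneth formula show that $H(D_F^\circ)$ is concentrated in degree zero. It maps isomorphically to $H_0(D_F)$, since both groups equal $R(\varnothing)/(y_u+y_{u'}:uu'\in F)$. Hence
$$H_0(\mathcal N(F))=0,\qquad H_i(\mathcal N(F))=H_i(D_F)\quad(i>0). \tag{3}$$

Fix $w\in\{2,3\}$. Consider functors to abelian groups from the poset of sets $F$ with $|F|\le w$. Let $\mathbb L_i$ be the left derived functors of the colimit. For $\sigma$ in this poset, let $\mathbb Z_\sigma$ have value $\mathbb Z$ when $F\supset\sigma$ and $0$ otherwise. This functor is projective and has colimit $\mathbb Z$.

In weight $w$, the functor $F\mapsto\mathcal N(F)$ is a complex of sums of the $\mathbb Z_\sigma$, with one summand for each generator whose support $\sigma$ is a forest. Its colimit is the subcomplex of $\mathcal N$ spanned by those generators.

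The quotient of $\mathcal N$ by this subcomplex is acyclic. It is zero for $w=2$. For $w=3$, each 4-cycle contributes the chain complex of a product of four simplices relative to a vertex. The hyperhomology spectral sequence therefore reads
$$\mathbb L_r\big(F\mapsto H_{s,w}(\mathcal N(F))\big)\ \Longrightarrow\ H_{r+s,w}(\mathcal N). \tag{4}$$

Let $X(F)=H_0(I_F)$. The cellular chain complexes of the forests $I_F$ form a projective resolution of $X$. Hence
$$\mathbb L_iX=H_i(I). \tag{5}$$

**Proposition 7.** *We have $T_2(D)=\mathbb Z^{t_2}\oplus\bigoplus_C\mathbb Zx_C$ and $\widetilde H_{3,2}(D)=\mathbb Z^b$. All other groups $\widetilde H_{i,2}(D)$ vanish.*

*Proof.* For a connected diagram whose graph is a tree, $\widetilde H_{*,1}=0$. So (2) gives $H_{*,2}\cong\widetilde H_{*,2}$, and in weights $0$ and $1$ the homology is free and lies in degree zero.

By Lemma 6, the Künneth formula and (3), the weight-two homology of $\widetilde{\mathcal N}(F)$ for $|F|\le2$ is $X(F)$, in degree two. Lemma 4 makes this identification natural in $F$. Now apply (4), (5) and Proposition 3. ∎

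## 5. Bar-Natan's differential

We use the deformation of [BN]. Replace $R(S)$ by
$$\mathbb Z[\eta][\xi_\gamma]/(\xi_\gamma^2-\eta\xi_\gamma,\ \xi_*),$$
and let a split multiply by $\xi_{\gamma'}+\xi_{\gamma''}-\eta$. In the basis of square-free monomials, this complex is $\widetilde{\mathcal C}[\eta]$ with differential $\partial+\eta\beta$. The operator $\beta$ has bidegree $(-1,-1)$ and commutes with inclusions of subdiagrams.

The substitution $\eta=-2y_*$, $\xi_\gamma=y_\gamma-y_*$ recovers $\mathcal C(D)$; compare [Na]. So the connecting map in (2) is $-2\beta$. Put $B_w=\beta(T_{w+1})\subset T_w$. By (2) and Lemma 2,
$$H_{w,w+1}\cong T_w/2B_w,\qquad H_{i,w}=0\quad\text{for }w>i+1. \tag{6}$$

**Lemma 8.** *We have $B_0=0$, $B_1=T_1$, $T_2/B_2\cong\mathbb Z^{p+\lambda}$, and $T_3/B_3\cong B_2\cong\mathbb Z^m$.*

*Proof.* Set $\eta=1$. Lee's argument, in the form given in [BM], then works over $\mathbb Z$. The idempotents $\xi$ and $1-\xi$ split the complex according to two-colourings of the edges of the projection. A summand with a monochromatic crossing is the cone of an isomorphism.

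Each remaining summand is one copy of $\mathbb Z$. It lies at the oriented resolution obtained by reversing a sublink $L'$ that misses the base point, in degree $2\,\mathrm{lk}(L',L\setminus L')$. Thus the homology has positive rank in degree $0$, is $\mathbb Z^\lambda$ in degree $2$, and vanishes in odd degrees.

Filtering by weight gives a spectral sequence from $\widetilde H$ to this homology, with $d^1=\beta$ and $d^r$ of bidegree $(-1,-r)$. In degrees at most two, $\widetilde H$ is concentrated in $i=w$, by Lemma 2 and Proposition 3. Together with Lemma 2, this shows that no $d^r$ with $r\ge2$ enters or leaves bidegree $(w,w)$ for $w\le3$.

Consequently the complex $(T_*,\beta)$ is exact at $T_1$ and $T_3$. Its homology is $\mathbb Z^\lambda$ at $T_2$ and has positive rank at $T_0=\mathbb Z$. The claims follow, since $T_1=\mathbb Z^p$ and $T_2$ is free of rank $t_2+c=m+p+\lambda$. ∎

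## 6. Weight three

**Lemma 9.** *If $G$ is a tree, then $x_C\in B_2$ for every non-Hopf component $C$. If the tree has at most three edges, then $H_{3,3}(D)=0$ and, for any point $z$,*
$$H_{2,3}(D)=\bigoplus_{C\text{ Hopf}}\mathbb Z\,y_zx_C\ \oplus\bigoplus_{C\text{ not Hopf}}\mathbb Z_2\,y_zx_C .$$
*In that case, changing $z$ changes each $y_zx_C$ at most by a sign.*

*Proof.* A non-Hopf component contains three parallel chords or two interlaced pairs. Keep these chords and one chord from every other bundle. The resulting subdiagram is a trefoil, for which $B_2=T_2$ by Lemma 8. Naturality of $\beta$ gives the first claim.

Now let $G$ have at most three edges. We show by induction on the number of chords that
$$T_3(D)\text{ can be generated by }c-h\text{ elements.} \tag{7}$$
This is clear if $I$ is empty. Otherwise choose a component $C$, which is a path, and an end vertex $A$ of it. Let $A'$ be the neighbour of $A$, if there is one. Choose $e\in A$, requiring that $A\setminus e$ still be interlaced with $A'$ if $A'$ exists and $|A|\ge3$.

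Deleting $e$ preserves $c-h$ except in the following two cases, where it lowers $c-h$ by one:

- $C=\{A\}$ and $|A|=3$;
- $C=\{A,A'\}$ and $|A|=|A'|=2$.

By the exact sequence $T_3(D\setminus e)\to T_3(D)\to T_2(D/e)$, it suffices to show that $T_2(D/e)$ is cyclic in these two cases and zero otherwise. We use Lemma 5 and its notation.

If $C=\{A\}$, then $k=|A|-1$. So $T_2(D/e)$ is a quotient of $T_{3-|A|}(D'')$, which is $\mathbb Z$ for $|A|=3$ and zero otherwise.

If $A'$ exists, some loop is nontrivial. For $k\ge1$, Lemma 5 then gives $T_2(D/e)=0$. For $k=0$, Lemmas 5 and 6 show that $T_2(D/e)$ is generated by the images of the $x_{C''}$, where $C''$ runs over the components of $I-A$.

The image of $x_{C''}$ vanishes if some pair $\{g,g'\}$ in a bundle of $C''$ is not interlaced with some pair $\{e,f\}\subset A$. To see this, let $D_1$ consist of $e,f,g,g'$ and one chord from each remaining bundle. The cycle $x_{gg'}$ lies in $\widetilde{\mathcal C}(D_1/e)\subset\widetilde{\mathcal C}(D/e)$, and $T_2(D_1/e)=0$ by Lemma 5(a) with $k=1$.

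Such pairs exist in each of the following situations.

- $C''$ contains a bundle other than $A'$. That bundle is not interlaced with $A$.
- $C''=\{A'\}$ and $|A'|\ge3$. Two chords of $A'$ then end on the same arc between $e$ and $f$.
- $C''=\{A'\}$, $|A'|=2$ and $|A|\ge3$. By the choice of $e$, some $f$ ends on the same arc as $e$ between the chords of $A'$.

A generator can therefore survive only in the second exceptional case, and there only $x_{\{A'\}}$ can. This proves (7).

By Proposition 7, the $x_C$ with $C$ non-Hopf span a direct summand of $T_2$ of rank $c-h$. This summand lies in $B_2$. So (7) forces $\beta\colon T_3\to T_2$ to be injective, with exactly this summand as its image. As $I$ is a forest, $\widetilde H_{3,2}=0$. Taking $z$ as base point, (2) and (6) now give both groups.

Finally, $x_C$ comes from a subdiagram with two chords in one bundle and one chord in each other bundle. For that subdiagram, $H_{2,3}=\mathbb Z$ is generated by $y_zx_C$ for every $z$. This proves the last claim. ∎

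**Proposition 10.** *For every connected positive diagram,*
$$H_{3,3}(\widetilde{\mathcal N})\cong\mathbb Z^{pc+c-h-\rho}\oplus\mathbb Z_2^\rho,\qquad \mathrm{Tors}\,H_{3,3}(\mathcal N)\cong\mathbb Z_2^b,$$
$$\operatorname{rank}H_{3,3}(\mathcal N)-\operatorname{rank}H_{2,3}(\mathcal N)=pc-h.$$

*Proof.* We treat both theories together. In the reduced case, first add three positive kinks, so that the base point lies at the end of a pendant path of three single chords. This changes none of the parameters. By Proposition 3 and the invariance of Khovanov homology, it does not change the group in question either. Now, for $|F|\le3$, the marked component of $G_F$ contains no vertex of $I$.

**Step 1: the local homology.** Let $M(F)$ be $H_{2,3}(\mathcal N(F))$, or $H_{2,3}(\widetilde{\mathcal N}(F))$ in the reduced case. Apply the Künneth formula to the components of $D_F$. In total weight three, at most one factor has weight at least two, and the other factors have free homology in degree zero.

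By (3), (6), Proposition 7 and Lemma 9, the local homology in (4) vanishes in degrees $0$, $1$ and $3$. So the groups $H_{2,3}$ and $H_{3,3}$ that we seek are $\mathbb L_0M$ and $\mathbb L_1M$.

Choose a proper two-colouring $\varepsilon$ of $G$ by $\pm1$. For a point $z$ on the circle $u$, put $\hat y_z=\varepsilon(u)y_z$. On the degree-zero homology of a connected diagram, $\hat y_z$ is independent of $z$. For a component $C$ of $I_F$, let $\Gamma(C)$ be the component of $G_F$ containing it.

Then $M(F)$ is a direct sum of cyclic groups, one for each pair of components $C$ of $I_F$ and $\Gamma$ of $G_F$. In the reduced case the marked $\Gamma$ is omitted. The summand is generated by $\hat y_zx_C$ with $z$ in $\Gamma$, and it has the following form.

- If $\Gamma\ne\Gamma(C)$, it is $\mathbb Z$, and the generator is independent of $z$.
- If $\Gamma=\Gamma(C)$, the generator is independent of $z$ up to sign. The summand is $\mathbb Z$ if $C$ is Hopf in $I_F$, and $\mathbb Z_2$ otherwise.

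Let $Y(F)=H_0(G_F)$, or $H_0(G_F,*)$ in the reduced case. Define $\Delta\colon X\to X\otimes Y$ by $C\mapsto C\otimes\Gamma(C)$. This map is injective, in the reduced case because of the added kinks. Define $\overline M$ by the exact sequence
$$0\to X\xrightarrow{2\Delta}X\otimes Y\to\overline M\to0. \tag{8}$$

The rule $\hat y_zx_C\mapsto C\otimes\Gamma$ defines a natural surjection $M\to\overline M$, since the sign ambiguity disappears in $\overline M$. Its kernel is described by
$$0\to\bigoplus_{|A|=2}W_A\to M\to\overline M\to0. \tag{9}$$
Here $W_A(F)=\mathbb Z$ if $F$ contains $A$ and none of its neighbours in $I$, and $W_A(F)=0$ otherwise. The generator is $2\hat y_zx_{\{A\}}$, for a fixed point $z$ on a circle of $A$.

**Step 2: the kernel.** Resolve $W_A$ by placing $\bigoplus_\sigma\mathbb Z_{\sigma\cup\{A\}}$ in degree $k\le2$, where $\sigma$ runs over the $k$-element sets of neighbours of $A$. Evaluated at $F\ni A$, this is the augmented chain complex of the simplex on the neighbours of $A$ in $F$. So it is indeed a resolution.

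Its colimit consists of the first three terms of the corresponding complex for all neighbours of $A$. Thus $\mathbb L_1W_A=0$. Also $\mathbb L_0W_A$ is $\mathbb Z$ if $A$ is isolated in $I$, and zero otherwise. From (9) we obtain
$$0\to\mathbb L_1M\to\mathbb L_1\overline M\to\mathbb Z^h\to\mathbb L_0M\to\mathbb L_0\overline M\to0. \tag{10}$$

**Step 3: the quotient.** Every cell of $I\times G$ involves at most three bundles. Hence the cellular complexes of $I_F\times G_F$ form a projective resolution of $X\otimes Y$, and
$$\mathbb L_i(X\otimes Y)=H_i(I\times G).$$
In the reduced case this homology is taken relative to $I\times *$.

Define $\varphi\colon I\to G$ by sending each vertex $A$ to a chosen endpoint of $A$, and each edge $AA'$ to the path in $A\cup A'$ between the chosen endpoints. Then $\Delta$ is covered by the chain map
$$A\mapsto A\otimes\varphi(A),\qquad AA'\mapsto AA'\otimes\varphi(A')+A\otimes\varphi(AA').$$
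So on derived colimits, $\Delta$ induces $(\mathrm{id},\varphi)_*$.

**Step 4: the unreduced case.** On $H_0$, the map $2\Delta$ is multiplication by $2$ on $\mathbb Z^c$. So (8) gives $\mathbb L_0\overline M=\mathbb Z_2^c$ and
$$\mathbb L_1\overline M=\bigoplus_C\frac{H_1(C)\oplus H_1(G)}{2(\mathrm{id},\varphi_*)H_1(C)}\cong\mathbb Z_2^b\oplus\mathbb Z^{pc}.$$
Both unreduced assertions now follow from (10).

**Step 5: the reduced case.** Here (8) gives
$$\mathbb L_1\overline M\cong\mathbb Z^c\oplus\bigoplus_C H_1(G)/2\varphi_*H_1(C).$$
The restriction of $\varphi$ to $C$ lifts to the corresponding component $\widehat G_C$ of $\widehat G$. Homotope the lift so that it sends each bundle to its midpoint.

Any passage from one edge to another through a vertex of $\widehat G_C$ is homotopic to the image of a path in $C$, since the two edges are joined by a chain of interlacements at that vertex. Hence $H_1(C)\to H_1(\widehat G_C)$ is onto.

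The map $\widehat G_C\to G$ is injective on edges. So $H_1(\widehat G_C)$ is a direct summand of the group of 1-chains of $G$, and therefore of $H_1(G)$. The ranks of these summands add up to $\rho$. Thus
$$\mathbb L_1\overline M\cong\mathbb Z^{c+pc-\rho}\oplus\mathbb Z_2^\rho.$$
Finally, $\mathbb L_0M$ is a summand of $\widetilde H_{2,3}(D)=0$, so (10) completes the proof. ∎

## 7. Proof of Theorem A and the Corollary

Since $m+n=t_3+pc+c-h$, Propositions 3 and 10 give
$$T_3\cong\mathbb Z^{m+n-\rho}\oplus\mathbb Z_2^\rho. \tag{11}$$
Together with Lemma 2, Propositions 3 and 7, and formula (1), this proves the reduced statement.

For the unreduced statement, sequence (2), Proposition 7 and Lemma 8 give
$$H_{0,0}=\mathbb Z,\qquad H_{1,1}=\mathbb Z^p,\qquad H_{2,2}=\mathbb Z^{m+\lambda},\qquad H_{3,2}=\mathbb Z^b.$$
No other group with $w\le2$ and $i\ge w$ is nonzero.

By Lemma 8, $T_3\cong\mathbb Z^m\oplus B_3$. So (11) gives $B_3/2B_3\cong\mathbb Z_2^n$. Now (6) and Lemma 8 give
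$$H_{0,1}=\mathbb Z,\qquad H_{1,2}=\mathbb Z_2^p,\qquad H_{2,3}=\mathbb Z^{p+\lambda}\oplus\mathbb Z_2^m,\qquad H_{3,4}=\mathbb Z^m\oplus\mathbb Z_2^n.$$

In degrees at most three, only $H_{3,3}$ remains. For $D^\circ$, sequence (2) reads
$$0\to H_{3,3}(D^\circ)\to\mathbb Z^{t_3}\to\mathbb Z^{t_2}\to H_{2,3}(D^\circ)\to0.$$
Combined with Propositions 3 and 10, this shows that $H_{3,3}(D)$ has torsion $\mathbb Z_2^b$ and rank
$$(p+\lambda)+(t_3-t_2)+(pc-h)=n.$$
Formula (1) now gives the table. ∎

For the Corollary, take a positive diagram without nugatory crossings. If $L$ is fibered, then $G$ is a tree, and $c$ is the number of prime factors of $L$ [Ch, Lemma 2.2]. The first claim of Lemma 9 gives $m\ge c-h$, that is, $\lambda\le h$. Since $n=\lambda-h$ is a rank, $n=0$.

For a closed positive braid, $I$ is a subgraph of a path, so $b=0$. ∎

## 8. Cables

For any diagram $D$ with $\mathrm{cr}(D)$ crossings, define
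$$\mu(D)=\min\{i:H_{i,*}(D)\ne0\}-\tfrac12\mathrm{cr}(D).$$
For any orientation, this is the lowest *normalized* degree $i-n_-$ minus half the writhe, where $n_-$ is the number of negative crossings. So $\mu$ is an invariant of the blackboard-framed link. It ignores split crossingless circles, and a negative kink raises it by $\frac12$.

Clearly $\mu(D)\ge-\frac12\mathrm{cr}(D)$. The skein sequence gives
$$\mu(D)\ge\min\{\mu(D\setminus e)-\tfrac12,\ \mu(D/e)+\tfrac12\}. \tag{12}$$

The next lemma is a version of the full-twist estimates of Rozansky and Hogancamp [Ro, Hog]; see [RW] for related uses with cables. Let $\theta_k$ be the $k$-parallel of a negative kink. For a crossingless tangle $\tau$, let $|\tau|$ be its number of through-strands.

**Lemma 11.** *If $D[\,\cdot\,]$ is a diagram with a box for a $(k,k)$-tangle, then*
$$\mu(D[\theta_k])\ge\min_\tau\big(\mu(D[\tau])+\tfrac12|\tau|^2\big),$$
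*where $\tau$ runs over the crossingless $(k,k)$-tangles.*

*Proof.* Induct on $k$, the case $k=0$ being trivial. We have $\theta_k=(\theta_{k-1}\otimes\theta_1)\omega_k$, where $\omega_k$ is the negative braid in which the last strand encircles the others.

By induction we may replace $\theta_{k-1}$ by a crossingless tangle with $j$ through-strands, gaining $j^2/2$ in the lower bound. Removing $\theta_1$ gains $\frac12$. Now slide the turnbacks off $\omega_k$, so that the last strand encircles only the $j$ through-strands. Resolve its $2j$ crossings using (12).

The all-1 resolution gains $j$ and has $j+1$ through-strands. Every other resolution loses at most $j$ and has at most $j-1$ through-strands. The total gains are therefore at least $(j+1)^2/2$ and $(j-1)^2/2$ respectively. ∎

For a knot $K$ and a diagram $P$ in an annulus, let $K(P)$ be the satellite formed with the zero framing. Call $K$ *good* if all its zero-framed parallels have $\mu\ge0$. By (12), a good knot satisfies
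$$\mu(K(P))\ge-\tfrac12\mathrm{cr}(P)\quad\text{for every }P. \tag{13}$$
Put $\delta=\sigma_1\cdots\sigma_{s-1}$. The cable $K_{s,q}$ is the satellite whose pattern is the closure of $\delta^q$.

**Lemma 12.** *Positive knots are good. If $K$ is good, so is every cable knot $K_{s,q}$ with $q\ge1$.*

*Proof.* Suppose that a knot has a framing $f\ge1$ for which every $k$-parallel satisfies $\mu\ge-fk^2/2$. Lowering the framing by one inserts $\theta_k$ into the $k$-parallel.

Inserting a crossingless $\tau$ instead gives a parallel with at most $|\tau|$ strands, together with trivial circles. So Lemma 11 bounds $\mu$ for the new framing below by
$$\min_\tau\tfrac12(1-f)|\tau|^2\ge-\tfrac12(f-1)k^2.$$
Descending to framing zero, we find that the knot is good.

For a positive diagram, the hypothesis holds with $f$ equal to the number of crossings; if that number is zero, goodness is immediate. For $K_{s,q}$, the hypothesis holds with $f=q(s-1)$, by (13). ∎

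**Proposition 13.** *Let $K$ be good and $1\le q\le q'$. Then*
$$Kh^{i,j}(K_{s,q})\cong Kh^{i,\,j+(s-1)(q'-q)}(K_{s,q'})\qquad\text{for }i<q.$$
*For $i=q$, the torsion subgroups of these two groups are isomorphic.*

*Proof.* We pull a turnback through the braid, as Stošić does for torus knots [Sto]. It suffices to pass from $q$ to $q+1$, one crossing at a time.

Let $P$ be the closure of $\delta^q\sigma_1\cdots\sigma_k$, with $d$ crossings. The 0-smoothing of the last crossing deletes that letter. The 1-smoothing is the closure $P'$ of $U_k\delta^q\sigma_1\cdots\sigma_{k-1}$, where $U_k$ is the cup-cap tangle. We simplify $P'$ as follows.

- For $l\ge2$, one Reidemeister II move, $U_l\sigma_{l-1}\sigma_l=U_lU_{l-1}$, turns $U_l\delta$ into a word ending in $U_{l-1}$.
- The word $U_1\delta^2=U_1\sigma_1(\sigma_2\sigma_1)\cdots(\sigma_{s-1}\sigma_{s-2})\sigma_{s-1}$ becomes $U_1U_2\cdots U_{s-1}$ after $s-2$ Reidemeister II moves and the removal of two negative kinks.
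- If only $U_1\delta$ is left, we remove one negative kink.

Working through $\delta^q$ in this way takes at least $q$ moves. Each move improves the bound (13) by one. Hence
$$\mu(K(P'))\ge q-\tfrac12(d-1).$$

Since $K(P)$ has writhe $d$, the quotient complex in its skein sequence has homology only in normalized degrees at least
$$\mu(K(P'))+\tfrac12+\tfrac d2\ge q+1.$$
So the inclusion of the 0-smoothing induces an isomorphism on homology in normalized degrees below $q$. It shifts the quantum grading by one. The universal coefficient theorem gives the claim. ∎

**Proof of Theorem B.** All the knots $K_t$ are good, by Lemma 12. Put $k_t=s_{t+1}\cdots s_r$ and
$$L_t=(K_{t-1})_{k_ts_t,\,k_tq_t},$$
so that $L_r=K_r$. The cabling torus gives $K_t$ the framing $s_tq_t$. Hence, for $t<r$,
$$L_t=(K_t)_{k_t,\,k_ts_tq_t},\qquad L_{t+1}=(K_t)_{k_t,\,k_{t+1}q_{t+1}}.$$

Both second parameters are at least $N$. So Proposition 13 successively identifies the groups of $L_r,\dots,L_1$ in degrees below $N$, and their torsion in degree $N$. It also identifies those of $L_1$ with those of $K'=(K_0)_{s,q}$, where $s=s_1\cdots s_r$ and $q$ is large and coprime to $s$.

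The quantum shifts are exactly those prescribed by Schubert's formula $-\chi(K_{s,q})=-s\chi(K)+q(s-1)$ [Sch]. For the intermediate links we use this formula as a definition; it gives the same value for both descriptions of $L_t$.

It remains to apply Theorem A to $K'$. Take the blackboard parallel of a positive diagram of $K_0$. Distribute the additional positive twists so that each original Seifert circle carries at least two full twists. The result is a positive diagram of $K'$.

Each original circle becomes $s$ circles joined by a path of $s-1$ bundles. These bundles are bridges of the new reduced Seifert graph, and contracting them recovers the old graph. So $p$ and $Q$ are unchanged.

Consecutive bundles of each path are interlaced. Each original bundle becomes a bundle interlaced with the adjacent path bundle at either end, because within a cabled crossing a chord of that path bundle separates two of its chords. There are no other interlacements, since two original bundles that still share a circle lie on the same side of it.

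So the new interlacement graph is homotopy equivalent to the old reduced Seifert graph. Thus $c=1$, $b=p$ and $h=0$. Also $\lambda=0$, as $K'$ is a knot. Theorem A completes the proof. ∎

For this diagram of $K'$ we have $\widehat G=G$, so $\rho=p$. Hence the reduced torsion in Theorem A(2) does occur: it appears for sufficiently twisted cables of every non-fibered positive knot.

Finally, suppose that an L-space knot $K_r$ is an iterated cable of a positive knot $K_0$. By [Hom], every $K_t$ is an L-space knot, and $q_t\ge s_t(2g(K_{t-1})-1)$ whenever $K_{t-1}$ is nontrivial. Since L-space torus knots are positive, we may assume that $K_0$ is nontrivial or that $r=0$.

The knot $K_0$ is fibered [Ni], so $p=0$. If $r\ge1$, then $N\ge2$. By Theorem A or B, the only nonzero groups of $K_r$ with $i\le1$ are $Kh^{0,2g\pm1}=\mathbb Z$, and $Kh^2(K_r)$ is torsion-free. This is [KMMS, Conjecture 1.7] for $K_r$.
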